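\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\bsI}{\overline{\mathcal{I}}}
\newcommand{\mfI}{\mathfrak{I}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\age}{\tilde{\tau}^N_{j,0}}

\begin{document}

\title[An elementary proof of the FLLN]{An elementary proof of the functional law of large numbers for epidemic models with infection-age dependent infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

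\begin{abstract}
We give a short proof of the functional law of large numbers of Pang and Pardoux for the SIR epidemic with random, infection-age dependent infectivity. Individuals are numbered in the order of their infection, so those infected during a time interval carry a block of consecutive terms of an i.i.d.\ sequence. The strong law of large numbers applies to such a block, however its endpoints depend on the sequence. Upper and lower Riemann sums turn this observation into one convergence statement, which covers the aggregate infectivity and the age distribution, for the initially and the newly infected alike. The rest of the proof is Doob's inequality for one martingale, the Arzel\`a--Ascoli theorem and Gronwall's lemma. The infectivity functions need only be bounded and c\`adl\`ag.
\end{abstract}

\keywords{Functional law of large numbers, non-Markovian epidemic models, infection-age dependent infectivity, Volterra integral equations, Riemann sums}

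\maketitle

\section{Introduction}

In the epidemic models of Kermack and McKendrick \cite{KM27,KM32}, the infectivity of an individual and the rate of recovery vary with the age of infection. Pang and Pardoux \cite{PP} derived such a model from a finite population in which each infected individual carries a random infectivity function. Their main result \cite[Theorem 2.1]{PP} is a functional law of large numbers (FLLN) for the numbers of susceptible and recovered individuals, the aggregate infectivity, and the two-parameter process which counts the infected by age of infection. The limit solves a system of Volterra equations, from which they obtain the PDE models. The infectious period may have any distribution, and the initial ages are only assumed to have a continuous limiting profile.

In this paper we give an elementary proof of that theorem. The object to be controlled is a sum such as
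\[
\frac1N\sum_{i}\lambda_i(t-\tau^N_i),
\]
where $\tau^N_i$ is the $i$-th infection time and $\lambda_i$ is the infectivity function of the individual infected at that time. There are two apparent difficulties. The times $\tau^N_i$ depend on the functions $\lambda_i$, and the convergence has to be uniform in $t$ although the $\lambda_i$ jump.

One step removes both. Cut the time axis into short intervals. On each of them, bound $\lambda_i(t-\tau^N_i)$ by the supremum and the infimum of $\lambda_i$ over the corresponding short range of ages. These bounds are i.i.d.\ real random variables, and they remain valid when $t$ moves a little. The infection times now enter only through the two endpoints of a block of consecutive indices, and the strong law of large numbers holds for all such blocks at once. This gives Proposition \ref{prop-main}, a pathwise statement which needs no independence between the times and the functions. The initially infected are numbered by age, so the proposition applies to them too. Theorem \ref{thm-FLLN} follows by applying it to four functions.

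\subsection{Literature review}

The proof in \cite[Section 5]{PP} extends the method of \cite{FPP21}. It rests on a convergence criterion for two-parameter processes and nine lemmas, in which the increments of each process are estimated separately. It requires the infectivity functions to have a bounded number of jumps and a common modulus of continuity between them.

The simplest earlier argument that we know of is due to Forien, Pang and Pardoux \cite[Section 2]{FPP22}, who already reduced the assumption to bounded c\`adl\`ag infectivity. They rewrite the model with one Poisson random measure per individual, and solve a McKean--Vlasov equation with the help of an existence theorem for the limiting Volterra system. They then couple the epidemic to i.i.d.\ copies of the solution by an $L^1$ estimate, and conclude with Ranga Rao's law of large numbers in the Skorohod space \cite{Rao} and a continuity lemma. Their theorem does not include the two-parameter process, and its initially infected individuals are i.i.d. The proof below needs no auxiliary process, no coupling and no limit theorem in a function space. It covers the age structure with general initial ages, and it yields the existence and continuity of the limit along the way. The coupling method has advantages of its own: it gives an error bound, which ours does not, and it extends to waning immunity (see \cite{Z26} for a recent use).

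The age structure has also been obtained in other ways. Pang and Pardoux \cite{PP24} use measure-valued processes, assuming a locally bounded hazard rate and i.i.d.\ initial ages. Duchamps, Foutel-Rodier and Schertzer \cite{DFS} treat more general contact processes through the local limit of the infection graph. Sellke's construction is combined with Stein's method by Reinert \cite{Reinert}, and with the Glivenko--Cantelli theorem, for Markovian recoveries, by Izyumtseva et al.\ \cite{IKGR}.

The ingredients of our proof are classical. Working with partial sums in the order of arrival is standard for infinite-server queues \cite{GW,KP,PW}. Bounding a function by its extrema over small neighborhoods is the usual route to uniform laws of large numbers \cite{Wald,Jennrich}. Extracting subsequences one sample path at a time is the method of fluid limits, as in \cite{Dai}. The Lipschitz bound on the compensator, the use of Doob's inequality, and the identification of the limit by uniqueness are as in \cite{PP}. Our contribution is to combine these so that one proposition replaces both the increment estimates and the coupling.

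\subsection{Organization of the paper}
Section \ref{sec-model} contains the model and the FLLN, which is proved in Section \ref{sec-proof}. Proposition \ref{prop-main} is stated at the start of that section and proved in the Appendix. No result on epidemic models is used.

\subsection{Notation}
We keep the notation of \cite{PP}. For a process $X^N$ we write $\bar X^N=N^{-1}X^N$. The integral $\int_a^b$ is taken over $(a,b]$. Convergence of functions on $\R_+$ or $\R_+^2$ always means locally uniform convergence. When the limit is continuous, this is equivalent to convergence in the Skorohod space $D=D(\R_+;\R)$. A \emph{rectangle} is a product of two nonempty bounded intervals of $\R_+$. We use repeatedly that a sequence converges in probability to a given limit if and only if each subsequence has a further subsequence which converges to it almost surely.

\section{Model and FLLN}\label{sec-model}

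\subsection{Model description}

Let $\lambda$ be a nonnegative random function on $\R_+$, extended by zero to negative arguments. Put
\[
\eta=\inf\{t>0:\lambda(r)=0\ \text{for all } r\ge t\},\quad F(t)=\P(\eta\le t),\quad F^c=1-F,\quad \bar\lambda(t)=\E[\lambda(t)].
\]
Let $(\lambda_i)_{i\ge1}$ and $(\lambda^0_j)_{j\ge1}$ be two sequences of i.i.d.\ copies of $\lambda$, and let $\eta_i$ be the duration associated with $\lambda_i$.

At time $0$, a population of size $N$ consists of $I^N(0)$ infected and $S^N(0)=N-I^N(0)$ susceptible individuals. The infected have ages of infection
\[
0<\tilde\tau^N_{1,0}<\dots<\tilde\tau^N_{I^N(0),0}\le\bar x,
\]
where $\bar x$ is a constant, and we set $\mfI^N(0,x)=\#\{j:\age\le x\}$. The $j$-th of them has infectivity function $\lambda^0_j$ and remains infected for a further time $\eta^0_j$. Given the ages, the $\eta_j^0$ are independent, with
\begin{equation}\label{eq-eta0}
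\P(\eta^0_j>t\mid\text{ages})=p(t,\age),\qquad p(t,y):=\frac{F^c(t+y)}{F^c(y)}.
\end{equation}
Throughout, a ratio with denominator $F^c(y)=0$ is read as $0$.

Let $A^N(t)$ be the number of infections in $(0,t]$, and let $\tau^N_1<\tau^N_2<\cdots$ be their times. The individual infected at time $\tau^N_i$ has infectivity function $\lambda_i$ and recovers at time $\tau^N_i+\eta_i$. The aggregate infectivity is $\sI^N=\sI^N_0+\sI^N_1$, where
\begin{equation}\label{eq-force}
\sI^N_0(t)=\sum_{j=1}^{I^N(0)}\lambda^0_j(t+\age),\qquad
\sI^N_1(t)=\sum_{i=1}^{A^N(t)}\lambda_i(t-\tau^N_i).
\end{equation}
Let $Q$ be a standard Poisson random measure on $\R_+^2$, independent of all the above data (the ages, the infectivity functions and the $\eta^0_j$). The epidemic is constructed, one infection after another, from
\begin{equation}\label{eq-A}
A^N(t)=\int_0^t\!\int_0^\infty\bone_{u\le\Upsilon^N(s^-)}\,Q(ds,du),\qquad
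\Upsilon^N=\frac{S^N}{N}\,\sI^N,\qquad S^N=S^N(0)-A^N.
\end{equation}
The process which counts the infected by age is $\mfI^N=\mfI^N_0+\mfI^N_1$, where
\begin{equation}\label{eq-ages}
\mfI^N_0(t,x)=\sum_{j:\ \age\le(x-t)^+}\bone_{\eta^0_j>t},\qquad
\mfI^N_1(t,x)=\sum_{i:\ (t-x)^+<\tau^N_i\le t}\bone_{t-\tau^N_i<\eta_i}.
\end{equation}
The numbers of infected and recovered individuals are $I^N(t)=\mfI^N(t,t+\bar x)$ and $R^N=N-S^N-I^N$.

\begin{remark}\label{rem-initial}
The limit equations of \cite{PP} correspond to the law of $\lambda$ for $\lambda^0_j$ and to the law \eqref{eq-eta0} for $\eta^0_j$. We take these two laws as hypotheses and assume nothing about the joint law. In \cite{PP}, $\eta^0_j$ is also described as the time after which $\lambda^0_j(\age+\cdot)$ vanishes. To reconcile that description with \eqref{eq-eta0} in general, one should condition $\lambda^0_j$ on lasting beyond the age $\age$. Remark \ref{rem-conditioned} covers that version of the model too.
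\end{remark}

\subsection{FLLN}

\begin{assumption}\label{AS-initial}
There is a deterministic, continuous, nondecreasing function $\bar\mfI(0,\cdot)$, vanishing at $0$, such that $\bar\mfI^N(0,\cdot)\to\bar\mfI(0,\cdot)$ in probability. We put $\bar I(0)=\bar\mfI(0,\bar x)$ and $\bar S(0)=1-\bar I(0)$.
\end{assumption}

\begin{assumption}\label{AS-lambda}
The paths of $\lambda$ are c\`adl\`ag and take values in $[0,\lambda^*]$, for a constant $\lambda^*$.
\end{assumption}

These follow from Assumptions 2.1 and 2.2 of \cite{PP}, respectively.

\begin{theorem}\label{thm-FLLN}
Under Assumptions \ref{AS-initial} and \ref{AS-lambda}, as $N\to\infty$,
\[
(\bar S^N,\bsI^N,\bar\mfI^N,\bar R^N)\to(\bar S,\bsI,\bar\mfI,\bar R)
\quad\text{in probability, locally uniformly in $t$ and $x$.}
\]
The limit is the unique continuous solution of the system
\begin{align}
\bar S(t)&=1-\bar I(0)-\int_0^t\bar\Upsilon(s)\,ds,\label{eq-S}\\
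\bsI(t)&=\int_0^{\bar x}\bar\lambda(t+y)\,\bar\mfI(0,dy)+\int_0^t\bar\lambda(t-s)\bar\Upsilon(s)\,ds,\label{eq-F}\\
\bar\mfI(t,x)&=\int_0^{(x-t)^+}\frac{F^c(t+y)}{F^c(y)}\,\bar\mfI(0,dy)+\int_{(t-x)^+}^tF^c(t-s)\bar\Upsilon(s)\,ds,\label{eq-I}\\
\bar R(t)&=\int_0^{\bar x}\Big(1-\frac{F^c(t+y)}{F^c(y)}\Big)\bar\mfI(0,dy)+\int_0^tF(t-s)\bar\Upsilon(s)\,ds,\label{eq-R}
\end{align}
in which $\bar\Upsilon=\bar S\,\bsI$. The function $\bar\mfI(t,\cdot)$ is nondecreasing, and for $t>0$ its right derivative at $0$ is $\bar\mfI_x(t,0)=F^c(0)\bar\Upsilon(t)$. Moreover, $\bar I^N\to\bar I$ in probability, where
\begin{equation}\label{eq-Itot}
\bar I(t)=\bar\mfI(t,t+\bar x)=\int_0^{\bar x}\frac{F^c(t+y)}{F^c(y)}\,\bar\mfI(0,dy)+\int_0^tF^c(t-s)\bar\Upsilon(s)\,ds.
\end{equation}
\end{theorem}

\begin{remark}
When $\eta>0$ almost surely, as is implicit in \cite{PP}, we have $F^c(0)=1$. This gives the identity $\bar\mfI_x(t,0)=\bar\Upsilon(t)$ stated there, which is likewise proved there for $t>0$.
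\end{remark}

\section{Proof of the FLLN}\label{sec-proof}

We call a random function $Z$ on $\R_+^2$ \emph{admissible} if it is bounded by a constant, its supremum and infimum over each rectangle are random variables, and
\begin{equation}\label{eq-adm}
\text{for each $t\ge0$ and all but countably many $s$,}\qquad \P\big(Z\text{ is continuous at }(t,s)\big)=1.
\end{equation}
Let $Z_1,Z_2,\dots$ be i.i.d.\ copies of an admissible $Z$. Given a finite list of points $0<s^N_1\le s^N_2\le\cdots$ for each $N$, and a continuous nondecreasing function $a$, define
\begin{gather*}
a_N(b)=\frac1N\#\{i:s^N_i\le b\},\\
X_N(t,b)=\frac1N\sum_{i:\ s^N_i\le b}Z_i(t,s^N_i),\qquad
X(t,b)=\int_0^b\E[Z(t,s)]\,da(s).
\end{gather*}
The following result is proved in Section \ref{sec-app}.

\begin{prop}\label{prop-main}
The function $X$ is continuous, and the following hold.
\begin{enumerate}
\item[(i)] There is an event of probability one, defined in terms of $(Z_i)$ alone, on which the following is true for every choice of the points and of $a$: if $a_N\to a$ along a subsequence, then $X_N\to X$ along that subsequence.
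\item[(ii)] If the points are random, $a$ is deterministic and $a_N\to a$ in probability, then $X_N\to X$ in probability. The points may depend on $(Z_i)$ in any way.
\end{enumerate}
\end{prop}

We shall apply it to four functions.

\begin{lemma}\label{lem-four}
Let $U$ be uniform on $(0,1)$. The functions
\[
\text{\rm(a)}\ \lambda(t+s),\qquad \text{\rm(b)}\ \bone_{U<p(t,s)},\qquad
\text{\rm(c)}\ \lambda(t-s),\qquad \text{\rm(d)}\ \bone_{t-s<\eta}
\]
are admissible. Their means are $\bar\lambda(t+s)$, $p(t,s)$, $\bar\lambda(t-s)$ and $F^c(t-s)$, respectively.
\end{lemma}

\begin{proof}
The means are clear. Functions (a), (c) and (d) have the form $\phi(t\pm s)$, with $\phi$ a bounded c\`adl\`ag process. The extrema of $\phi$ over an interval can be computed over a fixed countable subset, so they are measurable. A c\`adl\`ag process has at most countably many times at which it jumps with positive probability \cite[Chapter 3, Lemma 7.7]{EK}. This gives \eqref{eq-adm}.

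The extrema of (b) over a rectangle are monotone functions of $U$, hence measurable. Let $y^*=\inf\{y:F^c(y)=0\}$. The function $p$ is continuous at $(t,s)$ unless $s=y^*$ or $F$ jumps at $s$ or at $t+s$. For each $t$, this excludes countably many $s$. At the other points, (b) is continuous unless $U=p(t,s)$, an event of probability zero.
\end{proof}

\subsection{Convergence of $\bsI^N_0$ and $\bar\mfI^N_0$}

Let $\bsI_0(t)$ and $\bar\mfI_0(t,x)$ denote the first integrals in \eqref{eq-F} and \eqref{eq-I}.

\begin{lemma}\label{lem-initial}
The functions $\bsI_0$ and $\bar\mfI_0$ are continuous, and $(\bsI^N_0,\bar\mfI^N_0)\to(\bsI_0,\bar\mfI_0)$ in probability.
\end{lemma}

\begin{proof}
We use Proposition \ref{prop-main}(ii) with the points $s^N_j=\age$, for which $a_N=\bar\mfI^N(0,\cdot)$ converges by Assumption \ref{AS-initial}. With (a), we have $\bsI^N_0(t)=X_N(t,\bar x)$ and $\bsI_0(t)=X(t,\bar x)$.

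The claim about $\bar\mfI^N_0$ depends only on the joint law of the ages and the $\eta^0_j$ for each $N$. To prove it, we may therefore take $\eta^0_j=\inf\{t\ge0:p(t,\age)\le U_j\}$, where the $U_j$ are i.i.d.\ uniform and independent of the ages. Since $p(\cdot,y)$ is nonincreasing and right-continuous, $\eta^0_j>t$ if and only if $U_j<p(t,\age)$, so \eqref{eq-eta0} holds. With (b), we then have $\bar\mfI^N_0(t,x)=X_N(t,(x-t)^+)$ and $\bar\mfI_0(t,x)=X(t,(x-t)^+)$.
\end{proof}

\subsection{Convergence of the infection process}

Substituting \eqref{eq-S} and \eqref{eq-F} into $\bar\Upsilon=\bar S\,\bsI$ shows that $\bar\Upsilon$ should solve
\begin{equation}\label{eq-u}
u(t)=\Big(\bar S(0)-\int_0^tu(s)\,ds\Big)\Big(\bsI_0(t)+\int_0^t\bar\lambda(t-s)u(s)\,ds\Big),\qquad t\ge0.
\end{equation}

\begin{lemma}\label{lem-A}
Equation \eqref{eq-u} has a unique continuous solution $\bar\Upsilon$, and $\bar A^N\to\bar A:=\int_0^\cdot\bar\Upsilon(s)\,ds$ in probability.
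\end{lemma}

\begin{proof}
\textbf{Step 1: uniqueness.} Let $u$ and $v$ be continuous solutions. On $[0,T]$, both factors in \eqref{eq-u} are bounded by some constant $C$, for $u$ as well as for $v$. Hence
\[
|u(t)-v(t)|\le C(1+\lambda^*)\int_0^t|u(s)-v(s)|\,ds,\qquad t\le T,
\]
and $u=v$ by Gronwall's lemma.

\textbf{Step 2: the Poisson noise.} Infections stop when $S^N$ reaches $0$, so the two sums in \eqref{eq-force} have at most $N$ terms in total. Thus $0\le\bar\Upsilon^N\le\lambda^*$. Write
\[
\bar A^N=\bar\Lambda^N+\bar M^N,\qquad \bar\Lambda^N(t)=\int_0^t\bar\Upsilon^N(s)\,ds.
\]
Consider the filtration generated by the initial ages, all the infectivity functions, and the restriction of $Q$ to $[0,t]\times\R_+$. Then $N\bar M^N$ is the integral of the predictable function $\bone_{u\le\Upsilon^N(s^-)}$ against $Q(ds,du)-ds\,du$. It is therefore a martingale, with second moment $\E\int_0^T\Upsilon^N(s)\,ds\le\lambda^*NT$ at time $T$ \cite[Section II.3]{IW}. Doob's inequality gives
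\[
\E\Big[\sup_{t\le T}|\bar M^N(t)|^2\Big]\le\frac{4\lambda^*T}{N}.
\]

\textbf{Step 3: the limit along a sample path.} By Step 2, Assumption \ref{AS-initial} and Lemma \ref{lem-initial}, every subsequence has a further subsequence along which, almost surely,
\begin{equation}\label{eq-as}
\bar M^N\to0,\qquad \bar S^N(0)\to\bar S(0),\qquad \bsI^N_0\to\bsI_0.
\end{equation}
It suffices to show that $\bar A^N\to\bar A$ almost surely along such a subsequence. Fix an outcome for which \eqref{eq-as} holds, and which belongs to the event of Proposition \ref{prop-main}(i) for $Z_i(t,s)=\lambda_i(t-s)$.

The functions $\bar\Lambda^N$ are nondecreasing, $\lambda^*$-Lipschitz and zero at $0$. By the Arzel\`a--Ascoli theorem they form a relatively compact sequence. Let $a$ be any limit point, and pass to a subsequence along which $\bar\Lambda^N\to a$. Then $\bar A^N\to a$ by \eqref{eq-as}. For the points $s^N_i=\tau^N_i$ we have $a_N=\bar A^N$ and $X_N(t,t)=\bsI^N_1(t)$. Proposition \ref{prop-main}(i) and \eqref{eq-as} therefore give
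\[
\bar\Upsilon^N(t)=\big(\bar S^N(0)-\bar A^N(t)\big)\big(\bsI^N_0(t)+\bsI^N_1(t)\big)
\to u(t):=\big(\bar S(0)-a(t)\big)\Big(\bsI_0(t)+\int_0^t\bar\lambda(t-s)\,da(s)\Big),
\]
locally uniformly, and $u$ is continuous. Integrating, we get $a(t)=\lim\bar\Lambda^N(t)=\int_0^tu(s)\,ds$. So $u$ solves \eqref{eq-u}.

This proves that a continuous solution exists. By Step 1, it depends neither on the outcome nor on the subsequence, and we call it $\bar\Upsilon$. Thus $\bar A$ is the only limit point of $(\bar\Lambda^N)$. Hence $\bar\Lambda^N\to\bar A$, and $\bar A^N\to\bar A$ by \eqref{eq-as}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm-FLLN}}

Define $(\bar S,\bsI,\bar\mfI,\bar R)$ by \eqref{eq-S}--\eqref{eq-R}, with $\bar\Upsilon$ from Lemma \ref{lem-A}. By \eqref{eq-u}, we have $\bar\Upsilon=\bar S\,\bsI$. Conversely, for any continuous solution of the system, the product $\bar S\,\bsI$ solves \eqref{eq-u} and determines all four functions. This proves uniqueness.

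Lemma \ref{lem-A} gives $\bar S^N\to\bar S$ in probability. It also allows us to use Proposition \ref{prop-main}(ii) with $s^N_i=\tau^N_i$ and $da(s)=\bar\Upsilon(s)\,ds$. With (c) and (d) respectively, we obtain
\begin{align*}
\bsI^N_1(t)&=X_N(t,t)\to\int_0^t\bar\lambda(t-s)\bar\Upsilon(s)\,ds,\\
\bar\mfI^N_1(t,x)&=X_N(t,t)-X_N(t,(t-x)^+)\to\int_{(t-x)^+}^tF^c(t-s)\bar\Upsilon(s)\,ds,
\end{align*}
in probability, and both limits are continuous. Together with Lemma \ref{lem-initial}, this shows that $\bsI$ and $\bar\mfI$ are continuous and that $(\bsI^N,\bar\mfI^N)\to(\bsI,\bar\mfI)$ in probability.

Taking $x=t+\bar x$ gives $\bar I^N\to\bar I$. Hence $\bar R^N=1-\bar S^N-\bar I^N$ converges to the continuous function $1-\bar S-\bar I$, which equals \eqref{eq-R} by \eqref{eq-S} and \eqref{eq-Itot}. The function $\bar\mfI(t,\cdot)$ is nondecreasing because each $\bar\mfI^N(t,\cdot)$ is. Finally, for $0\le x<t$,
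\[
\bar\mfI(t,x)=\int_0^xF^c(r)\bar\Upsilon(t-r)\,dr.
\]
The integrand is right-continuous at $r=0$, so $\bar\mfI_x(t,0)=F^c(0)\bar\Upsilon(t)$. \qed

\begin{remark}\label{rem-conditioned}
Suppose instead that, given the ages, the $\lambda^0_j$ are independent, with the law of $\lambda$ conditioned on $\eta>\age$. Then the theorem holds with $\bar\lambda(t+y)/F^c(y)$ in place of $\bar\lambda(t+y)$ in \eqref{eq-F}.

Only function (a) in Lemma \ref{lem-initial} has to change. Take i.i.d.\ copies $(\lambda^{(k)},\eta^{(k)})_{k\ge1}$ of $(\lambda,\eta)$, and let $\kappa(y)=\min\{k:\eta^{(k)}>y\}$. Put $Z(t,y)=\lambda^{(\kappa(y))}(t+y)$, or $0$ if there is no such $k$. Since $\lambda^{(\kappa(y))}$ has the required conditional law, $\bsI^N_0$ has the same law as $X_N(\cdot,\bar x)$ when the $Z_j$ are independent of the ages. Also $\E[Z(t,y)]=\bar\lambda(t+y)/F^c(y)$, because $\lambda(t+y)=0$ when $\eta\le y$. The function $Z$ is jointly right-continuous, so its extrema over rectangles are measurable. If $y<y^*$ is not an atom of $F$, then $\kappa$ is almost surely finite and constant near $y$. If $y>y^*$, then $Z$ almost surely vanishes near $(t,y)$. So \eqref{eq-adm} holds as it does for (a).
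\end{remark}

\section{Appendix: Proof of Proposition \ref{prop-main}}\label{sec-app}

Let $(t_n,b_n)\to(t,b)$. By \eqref{eq-adm} and bounded convergence,
\[
\E[Z(t_n,s)]\,\bone_{s\le b_n}\to\E[Z(t,s)]\,\bone_{s\le b}
\]
for all but countably many $s$. The measure $da$ has no atoms, so $X(t_n,b_n)\to X(t,b)$ by dominated convergence. Thus $X$ is continuous.

There are countably many rectangles $B$ with rational corners. By the strong law of large numbers, there is an event of probability one on which, for all of them,
\[
\frac1n\sum_{i=1}^n\sup_BZ_i\to\E\Big[\sup_BZ\Big],\qquad
\frac1n\sum_{i=1}^n\inf_BZ_i\to\E\Big[\inf_BZ\Big].
\]
This is the event in (i), and we fix an outcome in it. Taking the difference of two partial sums, we see that for any integers $0\le n_N\le n'_N$ with $n_N/N\to\alpha$ and $n'_N/N\to\alpha'<\infty$,
\begin{equation}\label{eq-block}
\frac1N\sum_{n_N<i\le n'_N}\sup_BZ_i\to(\alpha'-\alpha)\,\E\Big[\sup_BZ\Big],
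\end{equation}
and likewise for the infimum.

Suppose that $a_N\to a$, where $N$ runs through any subsequence. We claim that
\begin{equation}\label{eq-cc}
X_N(t_N,b_N)\to X(t,b)\qquad\text{whenever }(t_N,b_N)\to(t,b).
\end{equation}
Fix an integer $m\ge1$. Choose an interval $J_m$, with rational endpoints and length at most $1/m$, which is a neighborhood of $t$ in $\R_+$. Cut $(0,\infty)$ into the intervals $K_k=(\frac km,\frac{k+1}m]$, $k\ge0$. Since the points are in increasing order, the indices $i$ with $s^N_i\in K_k\cap(0,b_N]$ form the block
\[
Na_N\big(\tfrac km\wedge b_N\big)<i\le Na_N\big(\tfrac{k+1}m\wedge b_N\big).
\]
For large $N$, the blocks with $k>m(b+1)$ are empty and $t_N\in J_m$. In the $k$-th block we then have $Z_i(t_N,s^N_i)\le\sup_{J_m\times K_k}Z_i$. Applying \eqref{eq-block} to each of the finitely many blocks, we get
\begin{align*}
\limsup_NX_N(t_N,b_N)&\le\sum_k\Big(a\big(\tfrac{k+1}m\wedge b\big)-a\big(\tfrac km\wedge b\big)\Big)\,\E\Big[\sup_{J_m\times K_k}Z\Big]\\
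&=\int_0^b\E\Big[\sup_{B_m(s)}Z\Big]\,da(s),
\end{align*}
where $B_m(s)$ is the rectangle $J_m\times K_k$ with $s\in K_k$. This rectangle contains $(t,s)$, and its sides have length at most $1/m$. By \eqref{eq-adm}, the last integrand tends to $\E[Z(t,s)]$ as $m\to\infty$, for all but countably many $s$. Dominated convergence gives $\limsup_NX_N(t_N,b_N)\le X(t,b)$. The same argument with infima gives $\liminf_NX_N(t_N,b_N)\ge X(t,b)$, and \eqref{eq-cc} is proved.

If $X_N$ did not converge to $X$ uniformly on some compact set, then along a subsequence we could find convergent points $(t_N,b_N)$ at which $|X_N-X|$ stays bounded away from $0$. This contradicts \eqref{eq-cc} and the continuity of $X$, so (i) holds. Part (ii) follows by applying (i) along subsequences on which $a_N\to a$ almost surely. \qed

\end{document}
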